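\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Delaunay tessellations of piecewise flat surfaces,\\ seen from one point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb R}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\power}{\operatorname{pow}}
\newcommand{\hrm}{\operatorname{hrm}}
\newcommand{\area}{\operatorname{area}}

\newtheorem{theorem}{Theorem}
\newtheorem*{planartheorem}{Delaunay's Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}
\maketitle

\begin{abstract}
  We give a short proof of the theorem of Bobenko and Springborn behind the
  intrinsic discrete Laplace-Beltrami operator (Theorem~\ref{t.main}): a
  compact piecewise flat surface, with or without boundary, has a unique
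  Delaunay tessellation, and its triangulations are recognized by the local
  angle condition. We show that the Delaunay cells through a point $x$ are
  the ordinary planar Delaunay cells through the origin for the vertices
  visible from $x$, drawn in the tangent plane. Existence and uniqueness can
  then be read off from the planar case. The proof needs no Voronoi diagram,
  no initial triangulation and no edge flips.
\end{abstract}

\section{Cotangent weights and the choice of a triangulation}
\label{s.weights}

Let $T$ be a triangulation of a surface $S$ by Euclidean triangles, with
vertex set $V$. The piecewise linear extension $f_T$ of a function
$f:V\to\R$ has the Dirichlet energy
\begin{equation}
  \label{e.energy}
  E_T(f)=\tfrac12\int_S\|\nabla f_T\|^2
  =\tfrac12\sum_{e}\nu(e)\,\bigl(f(x_e)-f(y_e)\bigr)^2,
\end{equation}
where the sum runs over the edges and $x_e,y_e$ are the ends of $e$. If $e$ is
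an interior edge and $\alpha,\beta$ are the two angles opposite to it, then
\begin{equation}
  \label{e.weight}
  \nu(e)=\tfrac12(\cot\alpha+\cot\beta)
  =\frac{\sin(\alpha+\beta)}{2\sin\alpha\sin\beta}.
\end{equation}
A boundary edge has one opposite angle $\alpha$, and
$\nu(e)=\frac12\cot\alpha$. The gradient of $E_T$ is the cotangent
Laplacian~\cite{Duf,PP}. It depends on $T$, and an edge with
$\alpha+\beta>\pi$ has negative weight. Bobenko and Springborn~\cite{BS} cure
both defects by taking for $T$ an intrinsic Delaunay triangulation of $S$.
Their construction rests on the existence and uniqueness of the Delaunay
tessellation.

For a finite set in the plane, both follow at once by lifting the points to a
paraboloid. On a surface this seems to be of no help, because empty disks may
overlap themselves and cone points prevent us from unfolding the surface into
one plane.

The idea of this note is to use a \emph{different plane for each point}. A
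disk is star-shaped with respect to each of its points. So whether a disk
containing $x$ is empty depends only on the vertices that are visible from
$x$, and these do lie in one plane, the tangent plane at $x$
(Proposition~\ref{p.reduction}).

\section{Delaunay tessellations of piecewise flat surfaces}
\label{s.Delaunay}

There are three established approaches to the subject. Masur and
Smillie~\cite{MS} and Thurston~\cite[Prop.~3.1]{Th} construct the Voronoi
diagram of the surface and dualize it. Rivin~\cite{Riv} and Indermitte
\emph{et al.}~\cite{ILTC} flip edges. Along this second line, Bobenko and
Izmestiev~\cite[Sec.~2]{BI} found a very short uniqueness argument based on
piecewise quadratic functions. Their treatment starts from a given geodesic
triangulation, needs the termination of the flip algorithm, and obtains the
tessellation by erasing edges rather than from empty disks. Finally, Bobenko
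and Springborn~\cite[Sec.~2]{BS} define the cells by empty disks. They show by
separate arguments that edges do not cross, that faces do not overlap
themselves, and that the cells cover the surface, leaving the incidences
between cells to the reader. A fourth argument, a layout of triangles over a
whole circumdisk, gives the local criterion. Their result is still the
reference in recent work~\cite{Dub}. For noncompact surfaces see~\cite{LLRZ}.

We use the definitions of~\cite{BS} and none of its results. Only the proof
below is offered as new, and two of its ingredients are borrowed. To fix a
point and study all disks that contain it is the method of Kulkarni and
Pinkall~\cite{KP} for M\"obius structures. The comparison of powers
in~\eqref{e.chain} goes back to Delaunay~\cite{Del}. It is used in~\cite{BS}
and, in the form of concavity along geodesics, in~\cite{BI}.

Throughout, $(S,d)$ is a \emph{piecewise flat surface}: a compact connected
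surface, not necessarily orientable, whose length metric is flat apart from
finitely many cone points of arbitrary angle, and whose boundary, if any, is
piecewise geodesic. We fix a finite nonempty set $V\subset S$ that contains
the cone points, the corners of the boundary, and at least one point of each
boundary component. A \emph{tessellation} is a finite cell decomposition with
vertex set $V$ that presents $S$ as Euclidean polygons glued along their
sides. Sides or corners of one polygon may be glued to each other. If all the
polygons are triangles, we speak of a \emph{triangulation}.

\begin{definition}[Delaunay cells]
  \label{d.cells}
  Let $S$ be closed. An \emph{immersed empty disk} is a continuous map
  $\varphi:\bar D\to S$, where $D$ is an open Euclidean disk, that maps $D$
  locally isometrically into $S\setminus V$. Its \emph{contact set} is
  $A=\varphi^{-1}(V)\subset\partial D$. If $A\neq\emptyset$, then
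  $\varphi|_{\conv A}$, taken up to isometries of its domain, is a
  \emph{Delaunay cell}. It is a vertex, an edge or a face according to the
  dimension of $\conv A$. The image of the relative interior of $\conv A$ is
  the \emph{open cell}.
\end{definition}

\begin{definition}[caps]
  \label{d.caps}
  Let $S$ have a boundary, which $V$ divides into \emph{boundary edges}. For
  large $L$, attach to each boundary edge an isosceles triangle with legs of
  length $L$, and glue neighboring legs together. The resulting closed
  surface is called $S_L$. Its marked points are those of $V$ and the apices.
\end{definition}

\begin{theorem}[Bobenko and Springborn~\cite{BS}]
  \label{t.main}
  \leavevmode
  \begin{enumerate}
  \item[(i)] If $S$ is closed, its Delaunay cells form a tessellation. If $S$
    has a boundary and $L$ is large, the attached triangles are Delaunay faces
    of $S_L$, and the Delaunay cells contained in $S$ form a tessellation of
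    $S$ that does not depend on $L$. In both cases it is called the
    \emph{Delaunay tessellation} of $S$.
  \item[(ii)] A triangulation of $S$ is a \emph{Delaunay triangulation}, that
    is, it arises from the Delaunay tessellation by drawing diagonals in the
    faces, if and only if $\alpha+\beta\le\pi$ at every interior edge. The
    diagonals are then precisely the edges with $\alpha+\beta=\pi$.
  \end{enumerate}
\end{theorem}

We reduce this to the following textbook fact about a finite set of points in
the plane.

\begin{planartheorem}
  Let $Q\subset\R^2$ be finite and not collinear. Call the nonempty sets
  $\conv(Q\cap\partial D)$, where $D$ is an open disk disjoint from $Q$, the
  \emph{cells of $Q$}. Then every point of $\conv Q$ lies in the relative
  interior of exactly one cell, and the one-dimensional cells are exactly the
  sides of the two-dimensional cells.
\end{planartheorem}

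Indeed, under the lift $q\mapsto(q,\|q\|^2)$ the circles $\partial D$ in
question become planes that support the lifted set from below. The cells are
therefore the projections of the lower faces of a convex polytope~\cite{ES}.

\paragraph{The view from one point.}
Until further notice $S$ is closed. Let $R=\max_{x\in S}d(x,V)$, and choose
$\varepsilon>0$ so that the $\varepsilon$-neighborhoods of the points of $V$
are disjoint Euclidean cones (possibly of angle $2\pi$). Within these cones, a
geodesic that ends in $V$ is radial.

Let $x\in S\setminus V$, and let $T_x$ be the tangent plane at $x$. A geodesic
ray from $x$ in the flat surface $S\setminus V$ either goes on forever or runs
into $V$. The \emph{visible vertices} are the points of
\begin{equation*}
  P_x=\{p\in T_x:\ \text{the geodesic $t\mapsto\exp_x(tp)$ first reaches $V$
    at $t=1$}\}.
\end{equation*}
The domain $U_x$ of the exponential map of $S\setminus V$ is the plane $T_x$
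minus the rays $\{tp:t\ge1\}$, $p\in P_x$. It is open, and
$\exp_x:U_x\to S\setminus V$ is a local isometry because the metric is flat.

Suppose $\varphi:\bar D\to S$ is an immersed empty disk, $y\in D$ and
$\varphi(y)=x$. To \emph{place the disk at $y$} means to identify its plane
with $T_x$ by the isometry $z\mapsto d\varphi_y(z-y)$. Since $\varphi$ maps
segments to geodesics, we then have $0\in D$ and $\varphi=\exp_x$ on $D$. For
instance, a shortest path from $x$ to $V$ yields a point of $P_x$ of norm at
most $R$. Placing a disk at its center therefore shows that \emph{immersed
empty disks have radius at most $R$.}

\begin{proposition}
  \label{p.reduction}
  Let $x\in S\setminus V$. There is a finite set $Q_x\subset
  T_x\setminus\{0\}$, with $0$ in the interior of its convex hull, such that
  the following are equivalent for every open disk $D\subset T_x$
  containing~$0$:
  \begin{enumerate}
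  \item[(a)] $\exp_x$ is defined on $D$ and extends to an immersed empty disk,
  \item[(b)] $D\cap P_x=\emptyset$,
  \item[(c)] $D\cap Q_x=\emptyset$.
  \end{enumerate}
  The contact set of such a disk is $P_x\cap\partial D=Q_x\cap\partial D$.
\end{proposition}

\begin{proof}
  Since $D$ is convex and contains $0$, it lies in $U_x$ if and only if it
  misses $P_x$. In that case $\exp_x|_D$ does not increase distances, so it
  extends continuously to $\bar D$. Approaching $q\in\partial D$ along the
  segment from $0$, we see that $q$ is a contact point if and only if
  $q\in P_x$. In particular, (a) and (b) are equivalent.

  Let $B$ be the open disk of radius $3R$ about $0$. Let $Q_x$ consist of
  $P_x\cap B$ and three points outside $B$ that span a triangle with $0$ in
  its interior. This set is finite by Lemma~\ref{l.finite} below. A disk
  satisfying (b) has radius at most $R$. So has a disk $D$ satisfying (c):
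  otherwise, scaling it down with center $0$ would give a disk in $D\cap B$
  that has radius greater than $R$ and satisfies (b). In either case $\bar D$
  lies in $B$, where $P_x$ and $Q_x$ agree.
\end{proof}

\begin{lemma}
  \label{l.finite}
  Every bounded subset of $P_x$ is finite.
\end{lemma}

\begin{proof}
  Let $N$ be the set of $y\in U_x$ with $d(\exp_x y,V)<\varepsilon$. For
  $y\in N$, unfold the cone near $\exp_x y$ into $T_x$ by the local inverse of
  $\exp_x$, and let $a(y)$ be the position of its apex. Thus
  $d(\exp_x z,V)=\|z-a(y)\|$ for $z$ near $y$. The map $a$ is locally constant
  on $N$. If $p\in P_x$ and $y\in[0,p)$ with $\|p-y\|<\varepsilon$, then
  $[y,p]$ is mapped to a radius of a cone, so $a(y)=p$.

  For small $\rho>0$ there is no $p\in P_x$ with $\|p\|\le\rho$. Suppose that
  for some $\rho$ there are only finitely many. Then all but finitely many
  points of the circle $\|y\|=\rho$ lie in $U_x$. Cut this circle at finitely
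  many points into open arcs that lie in $U_x$ and are shorter than
  $\varepsilon/2$. Let $p\in P_x$ with $\rho<\|p\|\le\rho+\varepsilon/2$. If
  $[0,p]$ meets one of the arcs, then the whole arc lies in $N$, and $a=p$ on
  it. So each arc accounts for at most one such $p$. So does each cutting
  point, as a ray contains at most one point of $P_x$. Finiteness thus passes
  from $\rho$ to $\rho+\varepsilon/2$.
\end{proof}

A point of a cell other than a corner lies in the open disk that defines the
cell. Hence Proposition~\ref{p.reduction} says:
\begin{equation}
  \label{e.dictionary}
  \parbox{0.82\textwidth}{\itshape The Delaunay cells of $S$ through $x$,
    placed at a preimage of $x$, are exactly the cells of $Q_x$ that contain
    $0$, mapped to $S$ by $\exp_x$.}
\end{equation}

\paragraph{The tessellation of a closed surface.}

\begin{proof}[Proof of Theorem~\ref{t.main}(i) for closed $S$]
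  The $0$-cells are the points of $V$, since the disk of radius $d(x,V)$ about
  a point $x$ close to $V$ has a single contact point. The other open cells
  avoid $V$.

  \emph{The open cells partition $S$.} For $x\notin V$, exactly one cell $C_x$
  of $Q_x$ has $0$ in its relative interior. By~\eqref{e.dictionary},
  $\exp_x|_{C_x}$ is the only Delaunay cell whose open cell contains $x$.

  \emph{They are embedded.} Let $y,y'$ be relative interior points of a cell
  $\varphi|_{\conv A}$ with the same image $x\notin V$. Placing the disk at
  $y$ or at $y'$ gives the same set $C_x$. So the two placements differ by an
  isometry $g$ with $g(A)=A$, $g(y)=y'$, and $\varphi\circ g=\varphi$ on
  $D\cap g^{-1}(D)$. Now $g$ fixes the centroid of $A$, which lies in $D$, and
  $\varphi$ is injective near that point. Hence $g$ is the identity and
  $y=y'$.

  \emph{The edges are exactly the sides of the faces.} Given an edge or a side
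  of a face, place its disk at the midpoint of that segment. The claim then
  follows from~\eqref{e.dictionary} and the same claim in the plane.

  \emph{There are finitely many cells.} A chord between two contact points is
  mapped to a geodesic from $V$ to $V$, so its length is at least
  $\varepsilon$. A triangle with sides at least $\varepsilon$ and circumradius
  at most $R$ has area at least $\varepsilon^3/(4R)$. The open faces are
  disjoint and embedded, so they are finite in number, and so are their sides.
\end{proof}

\paragraph{The local criterion.}
Lay out the two triangles at an edge side by side in the plane. By the
inscribed angle theorem, $\alpha+\beta$ is less than, equal to, or greater
than $\pi$ according as the far corner of one triangle lies outside, on, or
inside the circumcircle of the other.

\begin{proof}[Proof of Theorem~\ref{t.main}(ii) for closed $S$]
  Let $T$ be a Delaunay triangulation. At a diagonal of a face the four
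  corners lie on a circle, so $\alpha+\beta=\pi$. At an edge of the
  tessellation, with midpoint $x$, the faces on its two sides become two
  different cells of $Q_x$ with a common side. The remaining corners of either
  cell lie strictly outside the circle of the other, so $\alpha+\beta<\pi$.

  Conversely, let $\alpha+\beta\le\pi$ at all edges of a triangulation $T$.
  Choose an interior point $x$ of a triangle of $T$ and lay this triangle out
  in $T_x$ as $\tau_0$. Given $p\in P_x$, lay out along the segment $[0,p]$
  the triangles $\tau_0,\dots,\tau_n$ that its geodesic traverses. Then $p$ is
  a corner of $\tau_n$. Let $\power_i(z)=\|z-c_i\|^2-r_i^2$, where $c_i$ and
  $r_i$ are the circumcenter and the circumradius of $\tau_i$. The function
  $\power_{i-1}-\power_i$ is affine, vanishes on the line through the common
  side of $\tau_{i-1}$ and $\tau_i$, and is nonnegative at the far corner of
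  $\tau_i$. The segment $[0,p]$ crosses that line into $\tau_i$, so the
  function is nonnegative at $p$ too. Thus
  \begin{equation}
    \label{e.chain}
    \power_0(p)\ge\power_1(p)\ge\dots\ge\power_n(p)=0,
  \end{equation}
  and the open circumdisk of $\tau_0$ misses $P_x$. By
  Proposition~\ref{p.reduction} it is an immersed empty disk, and the corners
  of $\tau_0$ are contact points. So every triangle of $T$ is spanned by three
  corners of a Delaunay face, and $T$ subdivides the faces by diagonals.
\end{proof}

\paragraph{Surfaces with boundary.}
This case follows from the closed one.

\begin{proof}[Proof of Theorem~\ref{t.main} for $\partial S\neq\emptyset$]
  We first find one triangulation of $S$ with $\alpha+\beta\le\pi$ at all
  interior edges. Join two copies of $S$, both marked with $V$, by the flat
  cylinders $\partial S\times[0,H]$. Each boundary edge $e$ of $S$ is a chord
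  of a planar disk whose smaller part is so thin that it immerses
  isometrically into $S$ along $e$ and meets $V$ only at the ends of $e$. Take
  $H$ greater than the diameters of these disks. Then the larger part wraps
  around the cylinder without reaching the other copy of $S$. This is an
  immersed empty disk with two contact points, so $e$ is a Delaunay edge of
  the closed surface. Any Delaunay triangulation of the closed surface
  therefore restricts to a triangulation of $S$ as required.

  Now let $T$ be any triangulation of $S$ with $\alpha+\beta\le\pi$ at all
  interior edges, and extend it to $S_L$ by the attached triangles. At their
  legs $\alpha+\beta<\pi$, because base angles are acute. At their bases
  $\alpha+\beta<\pi$ for large $L$, because the apex angles tend to $0$. By
  the closed case, the Delaunay tessellation of $S_L$ consists of the attached
  triangles and of $T$ with its edges $\alpha+\beta=\pi$ erased. This proves
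  (i), and it shows that $T$ is a Delaunay triangulation. Conversely, every
  Delaunay triangulation of $S$ extends to one of $S_L$, so the rest of (ii)
  is inherited from $S_L$.
\end{proof}

\section{The discrete Laplace-Beltrami operator}
\label{s.Laplace}

Following~\cite{BS}, choose a Delaunay triangulation of $S$, for example of
the carrier of a simplicial surface in $\R^3$, and put
\begin{equation*}
  \Delta f(x)=\sum_{e=xy}\nu(e)\,\bigl(f(x)-f(y)\bigr),\qquad x\in V.
\end{equation*}
The sum runs over all edges at $x$, with the weights of
Section~\ref{s.weights}.

\begin{corollary}
  \label{c.Laplace}
  The operator $\Delta$ and its Dirichlet energy depend only on $(S,d)$ and
  $V$. The weights are positive on the interior edges of the Delaunay
  tessellation and zero on the diagonals. A triangulation has nonnegative
  weights on all interior edges if and only if it is a Delaunay triangulation.
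\end{corollary}

\begin{proof}
  The statements about signs follow from~\eqref{e.weight} and
  Theorem~\ref{t.main}(ii). A face is inscribed in a circle, so each of its
  sides is seen under the same angle from all the other corners. Hence the
  weight of an edge of the tessellation does not depend on the diagonals
  chosen.
\end{proof}

\begin{remark}
  Positivity cannot be extended to boundary edges, as a single obtuse triangle
  shows.
\end{remark}

\section{Edge flips and the harmonic index}
\label{s.flips}

The proof of the main theorem is complete. We add the extremal properties that
accompany it in~\cite{BS}, which are due to Rippa~\cite{Rip},
Musin~\cite{Mus} and Indermitte \emph{et al.}~\cite{ILTC}. The argument is not
new. It rests on the fact that a flip changes the energy by a form of rank at
most one; compare~\cite{Rip} and~\cite{Ale}. We also use that, for each
$\ell$, only finitely many geodesic segments of length at most $\ell$ have
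their ends in $V$ and otherwise avoid $V$~\cite{ILTC}.

The \emph{harmonic index} $\hrm(T)$ is the sum of $(a^2+b^2+c^2)/\area(t)$
over all triangles $t$ of $T$, where $a,b,c$ are the sides of $t$. Each term
is four times the sum of the cotangents of the angles of $t$. Thus
$\hrm(T)=8\sum_e\nu(e)$.

\begin{proposition}
  An interior edge with $\alpha+\beta>\pi$ can be flipped. The flip lowers
  $\hrm(T)$ and does not raise $E_T(f)$ for any $f$. Every sequence of such
  flips is finite. The Delaunay triangulations minimize $E_T(f)$, and they are
  exactly the minimizers of $\hrm(T)$.
\end{proposition}

\begin{proof}
  Let $e$ be such an edge. Its two triangles are distinct, since two angles of
  one triangle add up to less than $\pi$. Their four remaining angles add up
  to less than $\pi$, so they unfold to a strictly convex quadrilateral
  $x_1x_2x_3x_4$, with $e=x_1x_3$. Hence $e$ can be flipped.

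  Regard the energy of the quadrilateral before the flip minus its energy
  after the flip as a quadratic form $\Phi$ in four independent corner values
  $f_i$. For an affine function $h$, the integral of
  $\nabla h\cdot\nabla f_T$ over the quadrilateral depends only on the
  boundary values of $f_T$, which the flip preserves. So the affine functions
  lie in the kernel of $\Phi$, and $\Phi=\kappa\,(\sum_i\lambda_if_i)^2$. Here
  $\sum_i\lambda_if_i$ is the difference of the two interpolants where the
  diagonals cross, so $\lambda_1,\lambda_3>0$. Comparing the coefficients of
  $f_1f_3$ by~\eqref{e.energy} gives
  $2\kappa\lambda_1\lambda_3=-\nu(e)>0$. Thus $\Phi\ge0$, and $\hrm(T)$ drops
  by $8\operatorname{tr}\Phi>0$.

  Every edge of $T$ has squared length at most $\hrm(T)\area(S)$. A sequence
  of flips therefore stays within a finite set of triangulations and must
  stop. By Theorem~\ref{t.main}(ii), it can be continued until a Delaunay
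  triangulation is reached. All Delaunay triangulations have the same nonzero
  weights, and hence the same energy and the same harmonic index.
\end{proof}

\end{document}
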